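# Physical black holes in metric gravity of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical gravity admits two classes of dynamic, spherically symmetric solutions that describe an apparent horizon at finite time of a distant observer. A modified theory of gravity can accommodate them only if its field equations obey a set of constraints, which have so far been verified for $\mathfrak f(R)$ and quadratic gravity. We prove that the constraints hold in every metric theory whose Lagrangian is a smooth function of curvature invariants, with any finite number of derivatives. For one class we find additional universal relations and closed formulas for all coefficients that enter the constraints. We also go beyond these necessary conditions and construct the modified solutions to all orders in the coupling. The constraints therefore cannot exclude any term in the derivative expansion of the gravitational action.

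## I. Introduction

Black holes probe general relativity (GR) in the regime where corrections to it are most likely to matter. In an effective field theory these corrections form an infinite series of curvature invariants [1]. Quadratic terms are only the first of them, and the two-loop counterterm of pure gravity is already cubic in the Riemann tensor [2]. A consistency test for modified theories of gravity (MTG) should therefore be understood at every derivative order.

One such test uses physical black holes (PBHs), i.e. trapped regions bounded by an apparent horizon [3]. Requiring a regular horizon at finite time of a distant observer leads, in spherical symmetry, to two classes of dynamic solutions labeled $k=0$ and $k=1$ [4–6]. Murk and Terno [7] derived constraints that an MTG must satisfy if these solutions are to survive as zeroth-order approximations, and checked them in the Starobinsky model. Murk [8] verified them by direct evaluation for $R^q$ corrections and for general quadratic gravity. To our knowledge this is the most general verification available (see also Refs. [9,10]). The metric functions contain half-integer powers of the distance to the horizon, so every additional derivative threatens a stronger divergence. It was thus conceivable that the constraints forbid some higher-order terms or relate their couplings [7].

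We show that this does not happen:

1. All of the constraints hold, for both classes, in every theory whose Lagrangian depends smoothly on invariants of the Riemann tensor and its covariant derivatives. Smoothness cannot be dropped. The result also covers the spherically symmetric equations of four-dimensional Gauss–Bonnet gravity [11], a case proposed for study in Ref. [8].
2. The six $k=1$ coefficients obey four universal relations, whereas the constraints demand two. Their values are determined by the Lagrangian evaluated on products of two-dimensional spaces of constant curvature.
3. Every solution of either class extends, within its class and with prescribed matter data, to a solution of the modified equations to all orders in the coupling.

Our argument builds on several earlier ideas. The regularity of evaporating PBHs in advanced null coordinates is used in Refs. [5–7], and Ref. [12] relates the two coordinate systems at low orders. Yang *et al.* [13] explained the leading $k=0$ behavior of any regular symmetric tensor by means of the Kodama vector, assuming a smooth geometry. The $k=0$ part of our proof completes these observations to all orders. The $k=1$ class needs a different argument, because its horizon turns out to lie at infinite affine distance. There we count boost weights, a technique familiar from work on curvature invariants [14] and on the second law in higher-curvature gravity [15].

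Sec. II fixes the notation. In Sec. III we bring both classes of solutions to a normal form. Sec. IV recalls the constraints and specifies the theories. We prove the constraints in Sec. V, construct the perturbative solutions in Sec. VI, and discuss the results in Sec. VII.

## II. Prerequisites

We use the signature $(-+++)$ and set $\hbar=c=G=1$. A spherically symmetric metric has the form

$$
ds^2=\gamma_{ab}dy^ady^b+r^2d\Omega,\qquad \gamma=-e^{2h}f\,dt^2+f^{-1}dr^2, \tag{1}
$$

where $f=1-C/r=\partial_\mu r\,\partial^\mu r$. The covariant derivative and scalar curvature of $\gamma$ are denoted by $D_a$ and $\mathcal R$. The horizon is at $r=r_g(t)$, and we write

$$
x:=r-r_g(t),\qquad s:=\sqrt x,\qquad N:=e^hf .
$$

As in Ref. [8], we consider evaporating solutions, $r_g'<0$. All statements are local, in a neighborhood of a horizon sphere of radius $r_0$.

The Kodama vector $K=e^{-h}\partial_t$ [16] and the gradient $X=f\partial_r$ of $r$ define a null frame

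$$
\ell=\tfrac12(K+X),\qquad n=(K-X)/f,\qquad \gamma(\ell,n)=-1. \tag{2}
$$

For a symmetric tensor $\mathcal E$ we write $\mathcal E_{\ell n}=\mathcal E(\ell,n)$, and similarly for other vectors. Since $K=\ell+fn/2$ and $X=\ell-fn/2$,

$$
\begin{aligned}
e^{-2h}\mathcal E_{tt}&=\mathcal E_{\ell\ell}+f\mathcal E_{\ell n}+\tfrac14f^2\mathcal E_{nn},\\
e^{-h}\mathcal E_t{}^r&=\mathcal E_{\ell\ell}-\tfrac14f^2\mathcal E_{nn},\\
\mathcal E^{rr}&=\mathcal E_{\ell\ell}-f\mathcal E_{\ell n}+\tfrac14f^2\mathcal E_{nn}.
\end{aligned} \tag{3}
$$

## III. Physical black holes in semiclassical gravity

### A. Near-horizon expansions

Table I lists the properties of the two classes that we need.

| | $k=0$ | $k=1$ |
|---|---|---|
| $C$ | $r_g-c_{12}\sqrt x+c_1x+\dots$ | $r_g+x-c_{32}x^{3/2}+c_2x^2+\dots$ |
| $h$ | $-\frac12\ln(x/\xi)+h_{12}\sqrt x+\dots$ | $-\frac32\ln(x/\xi)+h_{12}\sqrt x+\dots$ |
| Consistency | $r_g'=-c_{12}\sqrt\xi/r_g$ | $r_g'=-c_{32}\xi^{3/2}/r_g$ and $c_2=c_{32}h_{12}$ |

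**Table I.** The semiclassical solutions [7,8]. The series proceed in powers of $\sqrt x$. Their coefficients depend on $t$, and $c_{12},c_{32},\xi>0$.

In Refs. [7,8] these series are differentiated term by term in $t$ and $r$. Accordingly, we read them as Taylor expansions of functions that are smooth in $(t,s)$ up to $s=0$, on an interval of $t$. By Borel's lemma every formal series with smooth coefficients arises in this way, so no convergence is assumed. The symbol $\mathcal O(s^j)$ stands for $s^j$ times a smooth function.

For $k=1$, multiplying the series gives

$$
N=\frac{\xi^{3/2}}{r_g}\left[c_{32}+(c_{32}h_{12}-c_2)s+\mathcal O(s^2)\right].
$$

For $k=0$ it gives $N=c_{12}\sqrt\xi/r_g+\mathcal O(s)$. Table I is therefore equivalent to the conditions

$$
f/s^{2k+1}\ \text{ and }\ N\ \text{ are smooth and positive},\qquad N=-r_g'+\mathcal O(s^{k+1}). \tag{4}
$$

We say that a metric satisfying Eq. (4) is of *type* $k$.

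### B. Normal forms

Define the one-form $\omega=(dr+N\,dt)/f$, so that $\gamma=2\,\omega\,dr-f\omega^2$. Substituting $dr=r_g'dt+2s\,ds$ gives

$$
\omega=s^{-2k}\eta,\qquad \eta=\frac{s^{2k+1}}{f}\left(2\,ds+\frac{N+r_g'}{s}\,dt\right). \tag{5}
$$

By Eq. (4), $\eta$ is smooth. Moreover $\eta\wedge dr\neq0$ at $s=0$, because $r_g'\ne0$. A nonvanishing one-form in two dimensions has a local integrating factor. Hence $\eta=e^\chi dw$ with smooth $\chi$ and $w$, and $(w,r)$ is a chart smoothly equivalent to $(t,s)$.

For $k=0$, set $v=w$ and $h_+=\chi$. The metric becomes

$$
\gamma=-e^{2h_+}f\,dv^2+2e^{h_+}dv\,dr . \tag{6}
$$

From $K(r)=0$ and $\omega(K)=1$ we get $K=e^{-h_+}\partial_v$. At the horizon, Table I gives $K(f)=c_{12}^2/(2r_g^2)$, so $\partial_vf>0$ there.

For $k=1$, the $dt$ term in Eq. (5) vanishes at $s=0$. Thus $w$ is constant on the horizon, and we choose this constant to be zero. Then $w/s$ is smooth and positive. Setting $v=-1/w$ and $e^{h_+}=e^\chi w^2/s^2$ again gives Eq. (6).

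Both constructions can be reversed (Appendix A). This establishes the following.

**Result 1.** *A metric is of type $k$ if and only if it can be written in the form (6), where*

- *for $k=0$, the functions $f$ and $h_+$ are smooth in $(v,r)$, and $\partial_vf>0$ on the horizon $f=0$;*
- *for $k=1$, the functions $\varphi:=f/w^3>0$ and $h_+$ are smooth in $(w,r)$ up to the horizon $w=0$, with $w=-1/v$.*

In these coordinates $X=K+f\partial_r$, and the frame (2) is

$$
\ell=e^{-h_+}\partial_v+\tfrac12f\,\partial_r,\qquad n=-\partial_r. \tag{7}
$$

Its commutator is $[\ell,n]=-\mu\ell-\kappa n$, where

$$
\mu=\partial_rh_+,\qquad \kappa=\tfrac12(\partial_rf+f\mu). \tag{8}
$$

The connection is torsion-free and preserves $\gamma(\ell,n)$, so

$$
D_\ell\ell=\kappa\ell,\quad D_\ell n=-\kappa n,\quad D_n\ell=\mu\ell,\quad D_nn=-\mu n. \tag{9}
$$

It follows that $D^2r=2\kappa$, and the two- and four-dimensional Ricci scalars are

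$$
\mathcal R=-2\left[\ell(\mu)-n(\kappa)+2\kappa\mu\right],\qquad R=\mathcal R+\frac{2(1-f)}{r^2}-\frac{8\kappa}{r}. \tag{10}
$$

### C. Location of the $k=1$ horizon

Result 1 places the $k=1$ horizon at $v=-\infty$. This is not a coordinate artifact. The flow parameter $\tau$ of $\ell$ satisfies $d\tau=e^{h_+}dw/w^2$. By Eq. (9), an affine parameter $z$ along the same geodesic obeys $dz/d\tau=\exp\int\kappa\,d\tau$. Since $\kappa=\mathcal O(w^3)$, the exponent converges as $w\to0$, and $z$ diverges like $-1/w$. The horizon is thus at infinite affine distance to the past along outgoing radial light rays.

Ref. [6] associates the $k=1$ solution with the first marginally trapped sphere of a metric that is smooth in $(v,r)$. These two geometries must be distinguished. A curve of constant $t$ is a flow line of $X$, along which $dr/d\sigma=f$. In a smooth $(v,r)$ chart $X$ does not vanish, so the curve reaches its endpoint at finite $\sigma=\int dx/f$. This excludes $f\propto x^{3/2}$. Below we treat both the $k=1$ metric of Table I, to which the constraints refer, and smooth formation events.

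## IV. Modified gravity: field equations and constraints

The Lagrangian $(R+\lambda\mathcal F)/16\pi$ leads to

$$
G_{\mu\nu}+\lambda\mathcal E_{\mu\nu}=8\pi T_{\mu\nu}, \tag{11}
$$

where $T_{\mu\nu}$ is the energy-momentum tensor (EMT). Table II lists the constraints of Ref. [7] on $\mathcal E_{\mu\nu}$, evaluated on a semiclassical solution.

| | $k=0$ | $k=1$ |
|---|---|---|
| $\mathcal E_{tt}$ | $\text{æ}_{\bar1}x^{-1}+\text{æ}_{\overline{12}}x^{-1/2}+\dots$ | $\text{æ}_{\overline{32}}x^{-3/2}+\text{æ}_{\bar1}x^{-1}+\dots$ |
| $\mathcal E_t{}^r$ | $\text{œ}_{\overline{12}}x^{-1/2}+\text{œ}_0+\dots$ | $\text{œ}_0+\text{œ}_{12}x^{1/2}+\dots$ |
| $\mathcal E^{rr}$ | $\text{ø}_0+\text{ø}_{12}x^{1/2}+\dots$ | $\text{ø}_{32}x^{3/2}+\text{ø}_2x^2+\dots$ |
| Leading order | $\text{æ}_{\bar1}=\sqrt\xi\,\text{œ}_{\overline{12}}=\xi\,\text{ø}_0$ | $\text{æ}_{\overline{32}}=2\xi^{3/2}\text{œ}_0-\xi^3\text{ø}_{32}$ |
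| Next order | $\text{æ}_{\overline{12}}=2\sqrt\xi\,\text{œ}_0-\xi\,\text{ø}_{12}$ | $\text{æ}_{\bar1}=2\xi^{3/2}(h_{12}\text{œ}_0+\text{œ}_{12})-\xi^3(2h_{12}\text{ø}_{32}+\text{ø}_2)$ |

**Table II.** Required expansions of the MTG terms in powers of $\sqrt x$, and required relations between their coefficients [7,8].

Let $\mathcal F$ be a function of finitely many invariants, each a complete contraction of Riemann tensors and their covariant derivatives of any order. With $A,B$ denoting angular indices, the curvature of the metric (1) is built from $\mathcal R$, $D_aD_br/r$ and $(1-f)/r^2$, and the mixed Christoffel symbols are

$$
\Gamma^A{}_{aB}=\delta^A_B\,D_ar/r,\qquad \Gamma^a{}_{AB}=-g_{AB}D^ar/r .
$$

In spherical symmetry we can therefore write

$$
\mathcal F=\Phi(r,\mathcal R,J_1,\dots,J_m). \tag{12}
$$

Each $J_i$ is a complete contraction of a product of tensors $D^jr$ and $D^j\mathcal R$ with $j\ge1$. We call these tensors *differentiated factors*.

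The tensor $\mathcal E_{\mu\nu}$ shares the symmetry of the metric, so it is determined by symmetric variations:

$$
\delta\!\int\! d^2y\sqrt{-\gamma}\,r^2\Phi=\int\! d^2y\sqrt{-\gamma}\left(r^2\mathcal E_{ab}\,\delta\gamma^{ab}-4r\,\mathcal E^\theta{}_\theta\,\delta r\right). \tag{13}
$$

We call a theory *admissible* if its spherically symmetric equations follow from Eqs. (12) and (13), with $\Phi$ smooth near the horizon values of its arguments. We will see that these values are always finite. Every polynomial in the curvature and its derivatives is thus admissible, and so is every function of such polynomials that is smooth at their horizon values. Appendix B shows that four-dimensional Gauss–Bonnet gravity is admissible too.

## V. Physical black holes in gravity of arbitrary order

### A. Constituents of the field equations

Call a two-dimensional tensor *geometric* if it is obtained from $\gamma$, $r$ and $\mathcal R$ by finitely many sums, tensor products, contractions, covariant derivatives, and smooth functions of scalars. Carrying out the variation (13) and integrating by parts uses only these operations. In an admissible theory, $\mathcal E_{ab}$ and $\mathcal E^\theta{}_\theta$ are therefore geometric. The proof of the constraints uses no other property of the theory.

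A frame component $u$ of a covariant tensor $U$ has *weight* $b$ if the number of its $\ell$ arguments minus the number of its $n$ arguments equals $b$. By Eq. (9), the corresponding components of $DU$ are

$$
\ell(u)-b\kappa u\quad(\text{weight }b+1),\qquad n(u)-b\mu u\quad(\text{weight }b-1). \tag{14}
$$

Contractions preserve the weight, since $\gamma^{ab}=-\ell^an^b-n^a\ell^b$.

### B. $k=0$ solutions

By Result 1, the metric and the frame (7) are smooth at the horizon. All frame components of geometric tensors are then smooth in $(v,r)$, and hence in $(t,s)$. As $f=\mathcal O(s)$, there are functions $a_0,a_1,b_1$ of $t$ such that

$$
\mathcal E_{\ell\ell}=a_0+a_1s+\mathcal O(s^2),\qquad f\mathcal E_{\ell n}=b_1s+\mathcal O(s^2),\qquad f^2\mathcal E_{nn}=\mathcal O(s^2).
$$

Insert these into Eq. (3), together with $e^h=\sqrt\xi\,s^{-1}[1+h_{12}s+\mathcal O(s^2)]$. This yields the expansions of Table II, with

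$$
\begin{aligned}
\text{æ}_{\bar1}&=\xi a_0, & \text{æ}_{\overline{12}}&=\xi(a_1+b_1+2h_{12}a_0),\\
\text{œ}_{\overline{12}}&=\sqrt\xi\,a_0, & \text{œ}_0&=\sqrt\xi\,(a_1+h_{12}a_0),\\
\text{ø}_0&=a_0, & \text{ø}_{12}&=a_1-b_1 .
\end{aligned} \tag{15}
$$

All three $k=0$ relations hold for arbitrary $a_0,a_1,b_1$.

The smoothness of $\Phi$ is essential. Take $h_+=0$ and $C=r_+(v)+c\,[r-r_+(v)]^3$, with $c>0$ and $r_+'<0$. This metric is of type 0, and

$$
R=6c(r-r_+)/r+6c(r-r_+)^2/r^2 .
$$

At the horizon $R=0$ and $\ell(R)\neq0$. For $\mathcal F=R^q$ we have $\mathcal E_{\ell\ell}=q(R_{\ell\ell}-\ell^a\ell^bD_aD_b)R^{q-1}$, so the dominant term of $\mathcal E^{rr}$ is

$$
-q(q-1)(q-2)R^{q-3}\,\ell(R)^2\propto x^{(q-3)/2}.
$$

It violates Table II for every $q<3$ other than $0,1,2$. The statement of Ref. [8] for arbitrary real $q$ thus presupposes $R\ne0$ at the horizon.

### C. $k=1$ solution

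Smoothness of the frame components would not suffice here, because Table II requires $\mathcal E_{\ell\ell}$ to vanish at least like $s^3$. We therefore track the order of vanishing at each weight.

Let $\mathcal A$ be the ring of functions that are smooth in $(w,r)$ up to $w=0$. Result 1 and Eqs. (7)–(10) give

$$
\ell=e^{-h_+}w^2\partial_w+\tfrac12w^3\varphi\,\partial_r,\qquad \mu\in\mathcal A,\qquad\kappa\in w^3\mathcal A,\qquad\mathcal R\in w^2\mathcal A. \tag{16}
$$

Define the decreasing sequence of spaces

$$
\mathcal A_b=\begin{cases}\mathcal A,& b\le-2,\\ \{u\in\mathcal A:\ \partial_wu|_{w=0}=0\},& b=-1,0,\\ w^{b+2}\mathcal A,& b\ge1.\end{cases} \tag{17}
$$

We claim that *each weight-$b$ component of a geometric tensor lies in $\mathcal A_b$*. This holds for $\gamma$, $r$ and $\mathcal R$, and it is preserved by sums and contractions. The chain rule shows that $\mathcal A_0$ is closed under smooth functions. Three operations remain.

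*Products.* We need $\mathcal A_b\mathcal A_c\subset\mathcal A_{b+c}$. If $b,c\geq1$, the powers of $w$ add. If $b\ge1$ and $c\le0$, the product lies in $\mathcal A_b\subset\mathcal A_{b+c}$. If $b,c\le0$, then either $b+c\le-2$ and there is nothing to prove, or both factors lie in the ring $\mathcal A_0=\mathcal A_{-1}$.

*Derivatives along $\ell$.* Let $u\in\mathcal A_b$. By Eq. (16), $\ell(u)-b\kappa u$ lies in $w^2\mathcal A$ for $b\le-2$, in $w^3\mathcal A$ for $b=-1,0$, and in $w^{b+3}\mathcal A$ for $b\ge1$. In each case it belongs to $\mathcal A_{b+1}$.

*Derivatives along $n$.* For $b\ge1$, $n(u)-b\mu u$ stays in $w^{b+2}\mathcal A$. For $b=0$ the connection term is absent, and $\partial_r$ preserves $\mathcal A_0$. For $b\le-1$ the result lies in $\mathcal A$. In each case it belongs to $\mathcal A_{b-1}$.

This proves the claim. In particular $\mathcal E_{\ell\ell}\in w^4\mathcal A$, $\mathcal E_{\ell n}\in\mathcal A_0$ and $\mathcal E_{nn}\in\mathcal A$. Since $w/s$ is smooth and positive and $r=r_g+s^2$, there are functions $\zeta(t)$ and $e_0(t)$ with

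$$
\mathcal E_{\ell\ell}=\zeta s^4+\mathcal O(s^5),\qquad \mathcal E_{\ell n}=e_0+\mathcal O(s^2). \tag{18}
$$

Table I gives

$$
f=\frac{c_{32}}{r_g}s^3\left[1-h_{12}s+\mathcal O(s^2)\right],\qquad e^h=\frac{\xi^{3/2}}{s^{3}}\left[1+h_{12}s+\mathcal O(s^2)\right].
$$

Eq. (3) now yields the expansions of Table II. With $A:=c_{32}e_0/r_g$, their coefficients are

$$
\begin{aligned}
\text{æ}_{\overline{32}}&=\xi^3A, & \text{æ}_{\bar1}&=\xi^3(h_{12}A+\zeta),\\
\text{œ}_0&=0, & \text{œ}_{12}&=\xi^{3/2}\zeta,\\
\text{ø}_{32}&=-A, & \text{ø}_2&=h_{12}A+\zeta .
\end{aligned} \tag{19}
$$

Both $k=1$ relations follow by substitution. Together with Sec. V B, this proves our main statement.

**Result 2.** *In every admissible theory, and for every metric of type 0 or 1, all constraints of Table II hold. For type 1 the stronger relations*

$$
\text{œ}_0=0,\qquad \text{æ}_{\overline{32}}=-\xi^3\text{ø}_{32},\qquad \text{æ}_{\bar1}=\xi^3\text{ø}_2,\qquad \text{œ}_{12}=\xi^{3/2}(\text{ø}_2+h_{12}\text{ø}_{32}) \tag{20}
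$$

*hold as well.*

The vanishing of $\text{œ}_0$, observed for fourth-order theories in Ref. [8], is thus universal. The proof also applies to $G_{\mu\nu}+\lambda\mathcal E_{\mu\nu}$ at finite $\lambda$. Any metric of either type therefore solves Eq. (11) exactly with an EMT whose frame components, trace and square are finite at the horizon.

### D. Explicit $k=1$ coefficients

To find $A$ and $\zeta$ we need two further estimates. Consider a contracted product of geometric tensors.

(i) *If it contains a differentiated factor, its weight-0 components are $\mathcal O(w^3)$.* A weight-0 component of a covariant derivative arises in Eq. (14) from $b=\pm1$, and both cases were shown above to give $\mathcal O(w^3)$. In a monomial of total weight zero, either all factors have weight zero and this observation applies, or some factor has positive weight and is itself $\mathcal O(w^3)$.

(ii) *If it contains two differentiated factors, its weight-2 components are $\mathcal O(w^5)$.* A monomial with a factor of weight at least 3 is $\mathcal O(w^5)$. A monomial with two factors of positive weight is $\mathcal O(w^6)$. Otherwise one factor has weight 2 and all others have weight zero. At least one of the latter is differentiated, which gives $\mathcal O(w^7)$.

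By (i) and Eq. (16), the arguments of $\Phi$ tend to $(r_g,0,\dots,0)$ at the horizon. Define

$$
\hat{\mathcal F}(r,\mathcal R):=\Phi(r,\mathcal R,0,\dots,0)=\mathcal F_0(r)+\mathcal F_1(r)\mathcal R+\mathcal F_2(r)\mathcal R^2+\dots \tag{21}
$$

This is the value of $\mathcal F$ on the product of a two-dimensional spacetime of constant curvature $\mathcal R$ and a sphere of constant radius $r$. The same quantity underlies Sen's entropy function [17].

Taylor's theorem gives $\Phi=\hat{\mathcal F}+\sum_i\Phi_iJ_i$ with smooth $\Phi_i$. If $J_i$ consists of a single differentiated factor, it is a divergence $D_aY^a$, where $Y^a$ is again a contraction of a differentiated factor. In the action we may then replace $r^2\Phi_iJ_i$ by $-Y^aD_a(r^2\Phi_i)$. Up to a divergence, every term of $r^2(\Phi-\hat{\mathcal F})$ thus has at least two differentiated factors.

We first vary $\gamma$ with $\mathcal R$ treated as an independent scalar, and then add the contribution of

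$$
\delta\mathcal R=\left(\tfrac12\mathcal R\gamma_{ab}+\gamma_{ab}D^2-D_aD_b\right)\delta\gamma^{ab}.
$$

The outcome is

$$
r^2\mathcal E_{ab}=(\gamma_{ab}D^2-D_aD_b)S+\tfrac12\gamma_{ab}\left(\mathcal RS-r^2\hat{\mathcal F}\right)+Q_{ab},\qquad S=\hat S+\tilde S. \tag{22}
$$

Here $\hat S=r^2\partial_{\mathcal R}\hat{\mathcal F}$ is proportional to the contribution of $\mathcal F$ to Wald's entropy [18] on the product geometry. The terms $Q_{ab}$ and $\tilde S$ come from varying $r^2(\Phi-\hat{\mathcal F})$ with respect to $\gamma$ and $\mathcal R$, respectively. Neither varying the metric and connection nor integrating by parts lowers the number of differentiated factors, and varying $\mathcal R$ lowers it by at most one. Each term of $Q_{ab}$ therefore has at least two such factors, and each term of $\tilde S$ at least one.

The estimates give $Q_{\ell\ell}=\mathcal O(w^5)$, while $Q_{\ell n}$, $\tilde S$ and $(DDS)_{\ell n}$ are $\mathcal O(w^3)$. We also have $\hat{\mathcal F}-\mathcal R\,\partial_{\mathcal R}\hat{\mathcal F}=\mathcal F_0+\mathcal O(w^4)$, $\ell(\ell(\tilde S))=\mathcal O(w^5)$ and $\kappa\,\ell(S)=\mathcal O(w^6)$. Eq. (22) reduces to

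$$
\mathcal E_{\ell n}=\tfrac12\mathcal F_0(r)+\mathcal O(w^3),\qquad \mathcal E_{\ell\ell}=-r^{-2}\,\ell(\ell(\hat S))+\mathcal O(w^5). \tag{23}
$$

Following Ref. [8], write $R=2/r_g^2+R_1x+\mathcal O(s^3)$. Eq. (10) then gives $\mathcal R=(R_1+4/r_g^3)x+\mathcal O(s^3)$. In the coordinates $(t,x)$,

$$
\ell=\frac{f}{2N}\left[\partial_t+(N-r_g')\partial_x\right],
$$

so that

$$
\ell(r)=\tfrac12f,\qquad \ell(\mathcal R)=f\left[R_1+4/r_g^3+\mathcal O(s)\right],\qquad \ell(f)=\frac{3c_{32}^2}{2r_g^2}s^4+\mathcal O(s^5).
$$

Hence $\ell(\hat S)=f[Z+\mathcal O(s)]$, where

$$
Z=\left[\frac12\frac{d(r^2\mathcal F_1)}{dr}+\frac{2\mathcal F_2}{r}\left(4+r^3R_1\right)\right]_{r=r_g}. \tag{24}
$$

Since $\ell$ maps smooth functions to $\mathcal O(s^2)$, a second application gives $\ell(\ell(\hat S))=Z\,\ell(f)+\mathcal O(s^5)$. Comparing Eqs. (18) and (23) completes the calculation.

**Result 3.** *In every admissible theory the $k=1$ coefficients are given by Eq. (19), with*

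$$
A=\frac{c_{32}\,\mathcal F_0(r_g)}{2r_g},\qquad \zeta=-\frac{3c_{32}^2\,Z}{2r_g^4}. \tag{25}
$$

Table III lists examples.

| $\mathcal F$ | $\hat{\mathcal F}$ | $\mathcal F_0$ | $Z$ |
|---|---|---|---|
| $R$ | $\mathcal R+2/r^2$ | $2/r^2$ | $r$ |
| $R^q$ | $(\mathcal R+2/r^2)^q$ | $2^q/r^{2q}$ | $q\,2^{q-2}r^{3-2q}[2q+(q-1)r^3R_1]$ |
| $R_{\mu\nu}R^{\mu\nu}$ | $\mathcal R^2/2+2/r^4$ | $2/r^4$ | $(4+r^3R_1)/r$ |
| $R_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}{}^{\alpha\beta}R_{\alpha\beta}{}^{\mu\nu}$ | $\mathcal R^3+8/r^6$ | $8/r^6$ | $0$ |
| $R\,\Box^jR$, $j\ge1$ | $0$ | $0$ | $0$ |
| Gauss–Bonnet (Appendix B) | $4\mathcal R\ln r/r^2-2/r^4$ | $-2/r^4$ | $2/r$ |

**Table III.** Input for Eq. (25). The last two columns are to be evaluated at $r=r_g$.

The first row reproduces the $x^2$ coefficient $-3c_{32}^2/(2r_g^3)$ of $R^{rr}$ found in Ref. [7], and the second reproduces all six $\mathfrak f(R)$ coefficients of Ref. [8]. In the third row, $\mathcal F_0$ and $Z$ are half their values for $R^2$. This explains why the coefficients of $\alpha R_{\mu\nu}R^{\mu\nu}+\beta R^2$ listed in Ref. [8] depend only on $\alpha+2\beta$. We recover those coefficients, except that our $\text{œ}_{12}$ is three times the value printed in the arXiv version. The $q=2$ formula of the same paper also requires this factor. The last three rows are new.

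The rows for $R$ and for the cubic invariant give linearly independent pairs $(A,\zeta)$. Eq. (20) therefore contains all theory-independent linear relations among the six coefficients.

Applying Eq. (23) to $R+\lambda\mathcal F$ also gives the energy density $E=-T^t{}_t$ and pressure $P=T^r{}_r$ at the $k=1$ horizon, exactly in $\lambda$:

$$
E=-P=\frac{1}{8\pi r_g^2}+\frac{\lambda\,\mathcal F_0(r_g)}{16\pi}. \tag{26}
$$

## VI. Perturbative solutions to all orders

The constraints were derived as necessary conditions at first order in $\lambda$. The exact solutions noted after Result 2 absorb the whole modification into the EMT. We now prescribe the matter and solve for the metric. As is standard [19], we treat $\mathcal E_{\mu\nu}$ as a source order by order. The task is to show that the iteration stays within the given class.

For the metric (6),

$$
G_{nn}=\frac{2\,\partial_rh_+}{r},\qquad G_{Kn}=\frac{\partial_rC}{r^2},\qquad G_{KX}=\frac{e^{-h_+}\partial_vC}{r^2}. \tag{27}
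$$

The free matter data are $T_{nn}(v,r)$, $T_{Kn}(v,r)$, and the flux $T_{KX}(v,r_0)$ through one radius. On a given metric, conservation fixes the rest of the EMT. Indeed, the difference of two conserved tensors with the same data has a radial block $u\,n_an_b$ and a tangential pressure $p$, with $D^a(r^2u\,n_an_b)=2rp\,D_br$. Contraction with $n^b$ gives $p=0$. What remains is a homogeneous linear equation for $u$ along $n$, and $u(v,r_0)=0$ forces $u=0$.

Let bars denote a semiclassical solution of type $k$. For $k=0$, extend it smoothly across the horizon. Put $\Delta=0$ for $k=0$ and $\Delta=\mathcal F_0(r)/2$ for $k=1$, and require

$$
T_{nn}=\bar T_{nn},\qquad T_{Kn}=\bar T_{Kn}+\frac{\lambda\Delta}{8\pi},\qquad T_{KX}|_{r_0}=\bar T_{KX}|_{r_0}. \tag{28}
$$

The shift $\Delta$ depends only on the theory, and Eq. (26) shows that it is unavoidable at a $k=1$ horizon. We fix the coordinate $v$ and the integration constant by

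$$
h_+(v,r_0)=\bar h_+(v,r_0),\qquad C(v_0,r_0)=r_0 . \tag{29}
$$

Here $v_0$ is the advanced time of the chosen horizon sphere, so $v_0=-\infty$ for $k=1$. Eqs. (11) and (27)–(29) are then equivalent to

$$
\begin{aligned}
h_+&=\bar h_+-\frac\lambda2\int_{r_0}^r r\,\mathcal E_{nn}\,dr,\\
C&=\bar C-\lambda\int_{r_0}^r r^2(\mathcal E_{Kn}-\Delta)\,dr-\lambda r_0^2\int_{v_0}^v\left(e^{\bar h_+}\mathcal E_{KX}\right)_{r_0}dv .
\end{aligned} \tag{30}
$$

We iterate Eq. (30) on a small compact rectangle in $(v,r)$ or $(w,r)$, starting from the barred solution.

For $k=0$, the integrands are smooth whenever the metric is, so every iterate is smooth in $(\lambda,v,r)$. For small $\lambda$, the implicit function theorem preserves the zero set of $f$ and the sign of $\partial_vf$ on it.

For $k=1$, we must preserve the condition $C-r\in w^3\mathcal A$. If an iterate has the type-1 normal form, Eqs. (18) and (23) give

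$$
\mathcal E_{Kn}-\Delta=\mathcal E_{\ell n}-\tfrac12\mathcal F_0+\tfrac12f\mathcal E_{nn}\in w^3\mathcal A,\qquad
\mathcal E_{KX}=\mathcal E_{\ell\ell}-\tfrac14f^2\mathcal E_{nn}\in w^4\mathcal A .
$$

Since $dv=dw/w^2$, the last integral in Eq. (30) converges and lies in $w^3\mathcal A$. This step uses $\text{œ}_0=0$, which Table II alone does not guarantee. The next iterate therefore has $h_+$ and $\varphi$ smooth in $(\lambda,w,r)$, with $\varphi>0$ for small $\lambda$.

In both cases, the explicit factor of $\lambda$ in Eq. (30) makes the Taylor coefficient of order $\lambda^j$ depend only on those of lower order. It is thus unique and does not change after the $j$th iteration. Borel's lemma supplies smooth functions $(h_+,f)$ or $(h_+,\varphi)$ with these Taylor coefficients. By Result 1, they define a metric of type $k$ for small $\lambda$.

**Result 4.** *In every admissible theory, each semiclassical solution of type $k\in\{0,1\}$ is the $\lambda=0$ member of a smooth family of type-$k$ metrics that solves Eq. (11), with the matter data (28), to all orders in $\lambda$. Given Eq. (29), the Taylor series of this family in $\lambda$ is unique.*

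Appendix A allows us to choose $t$ so that $r_g(t)$ is independent of $\lambda$. The first-order correction to $C(t,r)$ then vanishes at the horizon, and that to $h(t,r)$ is bounded, as the boundary conditions of Refs. [7,8] require.

The iteration for $k=0$ uses only smoothness in $(v,r)$, so it also applies near a smooth formation event. At a generic first marginally trapped sphere, $f=\partial_rf=0$, $\partial_vf<0$ and $\partial_r^2f>0$. The Jacobian of $(f,\partial_rf)$ with respect to $(v,r)$ equals $\partial_vf\,\partial_r^2f\neq0$ there. Such an event therefore persists for small $\lambda$ in every admissible theory.

## VII. Discussion

The compatibility of PBHs with fourth-order gravity found in Ref. [8] is a special case of a geometric fact. For $k=0$, the constraints express the smoothness of the metric in the coordinates $(t,\sqrt x)$. For $k=1$, they follow from the decay of tensor components according to their boost weight. Neither mechanism depends on the derivative order. The constraints consequently impose no condition on any coupling in the derivative expansion of the action. Among Lagrangians of the form (12), they can fail only if the Lagrangian is not smooth at the horizon values of its arguments.

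Theories still differ in the matter needed to support a given geometry. For $k=1$, Eqs. (25) and (26) give the leading differences in closed form. The infinite affine distance to the $k=1$ horizon also indicates that the role of this metric in black hole formation should be reconsidered.

Our results are local and restricted to spherical symmetry. We do not claim that the series in $\lambda$ converges. As in Refs. [7,8], we have not constructed a quantum state that produces the EMT. Theories with additional fields, such as the scalar-tensor version of Gauss–Bonnet gravity [20], have further equations of motion that we have not solved. These theories, nonlocal actions, and rotating black holes are natural subjects for further work.

## Appendix A: Converse of the normal forms

Suppose that the metric has one of the two forms in Result 1. Set $\hat X=X$ for $k=0$, and

$$
\hat X=X/w^2=e^{-h_+}\partial_w+w\varphi\,\partial_r
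$$

for $k=1$. In both cases $\hat X$ is smooth and transverse to the horizon, and $r$ is a coordinate along the horizon.

Choose any smooth function $r_g(t)$ with $r_g'<0$. Assign the label $t$ to the flow line of $\hat X$ that leaves the horizon at radius $r_g(t)$, and let $\sigma$ be the flow parameter measured from the horizon. The function $\hat X(r)$ equals $f$ or $w\varphi$, and has a simple zero with positive slope at $\sigma=0$. Hence $(r-r_g)/\sigma^2$ is smooth and positive. It follows that $(t,s)$ is a smooth chart and that $f/s^{2k+1}$ is smooth and positive.

Since $D_at\,D^ar=X(t)=0$, the metric takes the diagonal form (1), with $e^{-h}=K(t)=f\,n(t)$. Applying $n$ to $r=r_g(t)+s^2$ gives $-1=r_g'\,n(t)+2s\,n(s)$, and therefore

$$
N=\frac1{n(t)}=\frac{-r_g'}{1+2s\,n(s)}. \tag{A1}
$$

For $k=0$ this is $-r_g'+\mathcal O(s)$. For $k=1$ the vector $n=-\partial_r$ is tangent to $w=0$, so $n(s)=\mathcal O(s)$ and $N=-r_g'+\mathcal O(s^2)$. Eq. (4) holds in both cases. The construction depends smoothly on any parameters in the metric.

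## Appendix B: Four-dimensional Gauss–Bonnet gravity

Let the spheres of symmetry have dimension $d=2+\epsilon$, and put $\psi=(1-f)/r^2$. The Gauss–Bonnet invariant is

$$
\mathcal G_d=d(d-1)\left[\tfrac12\mathcal G-4\epsilon\,\psi\,D^2r/r+\epsilon(\epsilon-1)\psi^2\right],
$$

where

$$
\mathcal G=4\mathcal R\psi+\frac{8}{r^2}\left[(D^2r)^2-D_aD_br\,D^aD^br\right]
$$

is its four-dimensional value. The prescription of Ref. [11] divides the coupling by $\epsilon$ and takes $\epsilon\to0$. Constant multiples of $r^2\mathcal G$ do not contribute to the field equations. After they are dropped, $r^d\mathcal G_d/\epsilon$ tends to $r^2\Phi$, with

$$
\Phi=\mathcal G\ln r-8\psi\,D^2r/r-2\psi^2 . \tag{B1}
$$

This has the form (12) and is smooth for $r>0$, so Results 2–4 apply. Setting the derivatives of $r$ to zero gives the last row of Table III.
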